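\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,algosection]{algorithm2e}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convergence rates of Range Restricted GMRES for inverse problems with a normal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that early stopped range restricted GMRES is a regularization method of optimal order for
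every compact normal operator, wherever its eigenvalues lie in the complex plane. This includes
periodic deconvolution with an arbitrary nonsymmetric kernel. The central result holds for each data
vector separately: it bounds the distance from an iterate to a spectral cut-off solution by a warped
norm of the data, with a constant that does not depend on the operator. For any centered random noise,
it follows that the estimation risk is at most a constant times that of Tikhonov regularization. For
white noise, the minimax rates are attained under source conditions of every order. For bounded noise,
the discrepancy principle with any factor $\tau>1$ gives the optimal rates without knowledge of the
smoothness. The proofs follow the approach of Nemirovskii and of Blanchard and Kr\"amer to conjugate
gradients, with Tolsa's theorems on analytic capacity taking the place of real orthogonal polynomials.
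\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $A$ be a bounded linear operator on a separable complex Hilbert space $\cH$. We wish to recover
$f^*\in\cH$ from the observation
\begin{equation}\label{eq:model}
Y=Af^*+\xi\,,
\end{equation}
where $\xi$ is a deterministic or random error. The operator is not assumed to have a bounded inverse,
so that solving $Af=Y$ exactly can amplify the error without limit. Two classical remedies, both with
a parameter $\lambda>0$, are spectral cut-off and Tikhonov regularization:
\begin{equation}\label{eq:linear}
f^{\rm cut}_\lambda=A^{-1}\ind_{(\lambda,\infty)}(|A|)\,Y\,,\qquad
f^{\rm Tik}_\lambda=(A^*A+\lambda^2I)^{-1}A^*Y\,,
\end{equation}
where $|A|=(A^*A)^{1/2}$. The first needs a spectral decomposition. The second needs the adjoint of
$A$, as do conjugate gradients (CG) applied to the normal equation.

The method studied here only multiplies vectors by $A$. Fix an integer $\ell\geq0$ and consider the
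Krylov spaces
\[
\cK_m:=\mathrm{span}\{A^\ell Y,A^{\ell+1}Y,\ldots,A^{\ell+m-1}Y\}\,,\qquad \cK_0:=\{0\}\,.
\]
The $m$-th iterate is
\begin{equation}\label{eq:crit}
f_m:=\arg\min_{f\in\cK_m}\Big(\norm{Af}^2-2\re\inner{Af,Y}\Big)\,.
\end{equation}
For $Y\in\cH$ this is the minimizer of the residual $\norm{Y-Af}$. We use the form \eqref{eq:crit}
because it remains meaningful for white noise. The choice $\ell=0$ is GMRES \citep{SaaSch86}, and
$\ell=1$ is {\em range restricted GMRES} \citep{CalLewRei00}, a standard variant for ill-posed
problems. Larger values of $\ell$ were considered by \citet{DykRei13}.

Let $n_Y\leq\infty$ be the supremum of those $m$ for which $A^{\ell+1}Y,\ldots,A^{\ell+m}Y$ are
linearly independent. Iteration indices are always finite and at most $n_Y$, which makes $f_m$ unique.
Algorithm~\ref{algo} is one way of computing it. We assume exact arithmetic throughout.

\medskip
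\begin{algorithm}[H]
\caption{Range restricted GMRES}\label{algo}
\KwIn{operator $A$, data $Y$, integer $\ell$, number of steps $m\leq n_Y$}
{\bf Initialization}: $f_0=0$; $u_1=A^\ell Y$; $t_1=Au_1$\;
\For{$i=1,\ldots,m$}{
$(t_i,u_i)\leftarrow(t_i,u_i)-\sum_{j<i}\inner{t_i,t_j}(t_j,u_j)$ (orthogonalization)\;
$(t_i,u_i)\leftarrow(t_i,u_i)/\norm{t_i}$\;
$f_i=f_{i-1}+\inner{Y,t_i}u_i$\;
$u_{i+1}=t_i$; $t_{i+1}=At_i$\;
}
\KwResult{iterate $f_m$}
\end{algorithm}
\medskip

The question we address is whether stopping this iteration early regularizes \eqref{eq:model} when $A$
is not self-adjoint, and at what rate. We answer it for normal operators, $A^*A=AA^*$, with no
assumption on the position of the spectrum relative to the origin.

\subsection{Relation to existing work}

The iterates depend nonlinearly on $Y$, so the theory of linear spectral filters does not apply to
them. \citet{Nem86} proved that CG stopped by the discrepancy principle is nevertheless of optimal
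order. The monograph of \citet{Han95} develops this theory for self-adjoint operators. It covers the
case $\ell=0$ of \eqref{eq:crit} for positive semidefinite $A$. In Chapter~6 it covers the case
$\ell=1$ for indefinite $A$, under the name MR-II, with a stopping rule of discrepancy type. These are
the closest predecessors of our result for bounded noise. Symmetric indefinite problems were studied
further by \citet{KilSte00} and \citet{HuaJia17}.

Much less has been established without self-adjointness. \citet{CalLewRei02} proved that GMRES is a
regularization method if the exact right-hand side lies in a finite-dimensional Krylov subspace. For a
compact normal operator, this hypothesis confines $f^*$ to finite sums of eigenvectors. Later studies
of GMRES and its range restricted version document both successes and failures
\citep{JenHan07,GazNosNovRei19,Neu19}. Even for normal matrices the iteration can stagnate until its
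last step \citep[Example~2.2]{GazNosNovRei19}. We know of no published proof that either method is of
optimal order for general compact normal operators, or even that it is convergent.

For random noise, the available results concern CG for a positive operator. \citet{BlaKra16} obtained
optimal rates for kernel regression by reworking Nemirovskii's argument in a {\em warped} norm, which
measures the noise only as far as it matters at a given spectral scale. \citet{BlaMat12} and
\citet{HucRei25} treated statistical inverse problems. \citet{HucReiSta25} compared the prediction
risks of CG and ridge regression, up to a factor depending on the spectrum. The last two papers
parametrize the CG path by the slope of the residual polynomial at zero, and the stopping rule
\eqref{eq:rule1} below adapts this idea. We are not aware of earlier minimax rates for range restricted
GMRES, even in the self-adjoint case.

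Our plan of proof is that of \citet{Nem86} and \citet{BlaKra16}. The spectrum is split at a scale
$\lambda$, and the residual controls the error above that scale. Below it, one shows that the
data-dependent polynomial stays bounded while the residual is large compared with a warped norm, and
for one further step. In those works this last point rests on the real, interlacing zeros of orthogonal
polynomials, which have no counterpart for a complex spectrum. We use instead that a polynomial which
is large at one point is large along a curve to infinity. By results of \citet{Tol03}, such a curve
contains points at which prescribed Cauchy transforms are of moderate size, and we place the poles of a
rational filter at these points. Bounding polynomials through the Cauchy transform of an annihilating
measure is an idea from the theory of bounded point evaluations \citep{Tho91}. Tolsa's results were
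brought into that theory by \citet{Bre05} and \citet{AleRicSun09}. The new ingredient here is
Lemma~\ref{le:key}, a quantitative bound at finite degree which also allows infinite mass near the
origin, as white noise requires.

\section{Mathematical framework}

\subsection{Normal operators}

Our standing assumption is the following.

\bigskip
{\bf (A)} The operator $A$ is bounded and normal.
\bigskip

Convolution with any integrable kernel on a torus is an example, and is moreover compact. Real problems
are included by complexification. By the spectral theorem we may take $\cH=L^2(\omega)$ for some
measure $\omega$, with $A$ the multiplication by a bounded complex function $a$. For compact $A$ we
take $\omega$ to be a counting measure, and $a=(a_i)$ is the sequence of eigenvalues.

We write $d:=\ell+1$. If $\ell=0$ we require $Y\in\cH$. If $\ell\geq1$, the data may be any measurable
function with
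\begin{equation}\label{eq:integr}
\int|a|^{d}\,|Y|^2\,d\omega<\infty\,.
\end{equation}
Since $2\ell\geq d$ in that case, we have $\cK_m\subset\cH$, and the pairing in \eqref{eq:crit} is an
absolutely convergent integral.

Let $k\geq1$ be an integer. It enters the analysis only, and not the algorithm. The {\em warped norm}
of the data at scale $\lambda>0$ is defined by
\begin{equation}\label{eq:W}
W(\lambda)^2:=\int w\Big(\frac{|a|}{\lambda}\Big)|Y|^2\,d\omega\,,\qquad
w(t):=\begin{cases}t^{d}&\text{for }t\leq1\,,\\ t^{-2k-2}&\text{for }t>1\,.\end{cases}
\end{equation}
It discounts the spectral components far below $\lambda$ as well as those far above. The smoothness of
the target is described by the nondecreasing function
\[
b_k(\lambda):=\big\|\min(1,\lambda/|a|)^k f^*\big\|\,.
\]
It tends to zero with $\lambda$ whenever $f^*\perp\ker A$. For $r,\rho>0$, the usual source condition is
\[
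\text{\bf SC($r,\rho$)}:\qquad f^*=|A|^ru\quad\text{for some $u\in\cH$ with }\norm u\leq\rho\,,
\]
and it implies $b_k(\lambda)\leq\rho\lambda^r$ for all $k\geq r$.

For compact $A$ and $s,D>0$, we also use the effective dimension condition
\[
\text{\bf ED($s,D$)}:\qquad
\cN(\lambda):=\sum_i\min(1,|a_i|/\lambda)^{d}\leq D^2\lambda^{-s}\quad\text{for all }\lambda>0\,.
\]
For $\ell=1$, $\cN(\lambda)$ agrees with $\mathrm{tr}\big(A^*A(A^*A+\lambda^2I)^{-1}\big)$ up to a
factor of two. If $|a_i|\leq Ci^{-1/s}$ and $s<d$, comparison with an integral shows that the condition
holds with $D^2=C^sd/(d-s)$. Every polynomial decay is therefore covered by a suitable $\ell$.

\subsection{Conditions on the noise}

Theorem~\ref{thm:path} makes no assumption on the noise. Each of the other two uses one of the
following models.
\begin{list}{}{\setlength{\leftmargin}{0cm}}
\item {\bf (Random)} The operator $A$ is compact. The coordinates $\xi_i$ of the noise in its
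eigenbasis are centered, and their variances $v_i:=\EE|\xi_i|^2$ satisfy $\sum_i|a_i|^{d}v_i<\infty$.
\item {\bf (Bounded)} $\xi\in\cH$ and $\norm\xi\leq\delta$ for a known $\delta>0$.
\end{list}
Under {\bf (Random)}, condition \eqref{eq:integr} holds almost surely. The coordinates may be
arbitrarily dependent. White noise of level $\sigma$ has $v_i=\sigma^2$.

\section{Convergence rates}

There is a unique polynomial $q_m$ of degree less than $m$ with $f_m=A^\ell q_m(A)Y$. We call
$g_m(z):=z^{d}q_m(z)$ the {\em filter polynomial}, so that $Af_m=g_m(A)Y$. To each iterate we attach
the scale
\[
\lambda_m:=\sup\big\{\lambda>0:\ |g_m(z)|\leq1\text{ for all $z\in\C$ with }|z|\leq\lambda\big\}\,.
\]
Thus $\lambda_0=\infty$. If $n_Y$ is finite, we put $\lambda_{n_Y+1}:=0$. For $\lambda>0$, our first
stopping rule is
\begin{equation}\label{eq:rule1}
\wh m_\lambda:=\min\{m\geq0:\ \lambda_{m+1}<\lambda\}\,.
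\end{equation}
It stops just before the filter polynomial first exceeds one in modulus on the circle $|z|=\lambda$.
This polynomial is determined by the scalars computed in Algorithm~\ref{algo}, so the rule needs
neither $A^*$ nor the eigenvalues of $A$.

Our first result says that $\lambda$ acts as a spectral cut-off level. Here and below, $c(\cdot)$
denotes a finite constant that depends only on its arguments.

\begin{theorem}\label{thm:path}
Assume {\bf (A)}, let $\ell\geq1$ and $k\geq1$, and let $Y$ satisfy \eqref{eq:integr}. If
$\lambda_{m+1}<\lambda\leq\lambda_m$, then for all $\theta\in[0,1]$,
\[
\big\||A|^\theta(f_m-f^{\rm cut}_\lambda)\big\|\leq c(\ell,k)\,\lambda^{\theta-1}\,W(\lambda)\,.
\]
If $A$ is compact, then $\wh m_\lambda$ is finite for every $\lambda>0$, and the bound applies to
$m=\wh m_\lambda$.
\end{theorem}

The square of the right-hand side is a fixed quadratic form in $Y$. We can therefore take expectations,
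although the method is nonlinear.

\begin{theorem}\label{thm:random}
Assume {\bf (A)} and {\bf (Random)}, and let $\ell\geq1$.

i) For every $f^*\in\cH$ and every $\lambda>0$,
\[
\EE\big\|f_{\wh m_\lambda}-f^*\big\|^2\leq c(\ell)\,\EE\big\|f^{\rm Tik}_\lambda-f^*\big\|^2\,.
\]

ii) Suppose that $v_i\leq\sigma^2$ for all $i$, where $\sigma>0$, and that {\bf SC($r,\rho$)} and
{\bf ED($s,D$)} hold. Choose $\lambda=(\sigma D/\rho)^{2/(2r+2+s)}$. Then for all $\theta\in[0,1]$,
\[
\EE\big\||A|^\theta(f_{\wh m_\lambda}-f^*)\big\|^2
\leq c(\ell,r)\,\rho^2\Big(\frac{\sigma D}{\rho}\Big)^{\frac{4(r+\theta)}{2r+2+s}}\,.
\]
\end{theorem}

The value $\theta=0$ gives the reconstruction error and $\theta=1$ the prediction error. The same
iterate serves for both, and $r$ may be arbitrarily large.

For bounded noise we analyze the rule commonly used in practice, the {\bf discrepancy principle} with a
factor $\tau>1$:
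\begin{equation}\label{eq:rule2}
\wh m:=\min\{m\geq0:\ \norm{Y-Af_m}\leq\tau\delta\}\,.
\end{equation}
In this setting $\ell=0$ is allowed as well.

\begin{theorem}\label{thm:bounded}
Assume {\bf (A)} and {\bf (Bounded)}, and let $\ell\geq0$ and $\tau>1$. If $A$ is compact or
self-adjoint, then $\wh m$ is finite. Whenever $\wh m$ is finite, we have for every $k\geq1$
\begin{equation}\label{eq:oracle}
\norm{f_{\wh m}-f^*}\leq c(\ell,k,\tau)\,\inf_{\lambda>0}\Big(b_k(\lambda)+\frac\delta\lambda\Big)\,.
\end{equation}
If $f^*\perp\ker A$, the right-hand side tends to zero as $\delta\to0$. Under {\bf SC($r,\rho$)}, for
any $r>0$,
\[
\norm{f_{\wh m}-f^*}\leq c(\ell,r,\tau)\,\rho^{\frac1{r+1}}\,\delta^{\frac r{r+1}}\,.
\]
\end{theorem}

\section{Discussion}

{\em Optimality.} For Gaussian white noise and $|a_i|\asymp i^{-1/s}$, the rate in
Theorem~\ref{thm:random} is the minimax rate over the source set as $\sigma\to0$ \citep{Cav08}. The
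case $\theta>0$ reduces to $\theta=0$ by taking $|A|^\theta f^*$ as the unknown. The rate in
Theorem~\ref{thm:bounded} is the optimal worst-case order for bounded noise
\citep[Section~3.2]{EngHanNeu96}. These lower bounds involve only $|A|$. The arguments of the
eigenvalues thus have no effect on the order of accuracy of the method.

{\em The role of range restriction.} Range restricted GMRES is often observed to propagate less noise
than GMRES \citep{JenHan07}. Theorem~\ref{thm:random}(i) separates the two methods, since it fails for
$\ell=0$ under any stopping rule. Take $A=\mathrm{diag}(1,0,\ldots,0)$ on $\C^n$ with $n\geq2$, let
$f^*$ be the first basis vector, and let $\xi_i=\pm n^{-1/2}$ with random signs. The only GMRES
iterates are $f_0=0$ and $f_1=Y$, and both have squared error $1$. The Tikhonov risk tends to $1/n$ as
$\lambda\to0$.

{\em Other operators.} The error bound of Theorem~\ref{thm:bounded} extends to operators that are
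normal for an equivalent Hilbert norm $\norm\cdot_*$, such as those with a Riesz basis of eigenvectors.
Suppose that $\norm\cdot_*\leq\norm\cdot\leq\kappa\norm\cdot_*$, and run the method in the original
norm with $\tau>\kappa$. Then $\norm\xi_*\leq\delta$ and $\norm{Y-Af_{\wh m}}_*\leq\tau\delta$. If
$\wh m\geq1$, every $f\in\cK_{\wh m-1}$ has $\norm{Y-Af}_*>(\tau/\kappa)\delta$.
Lemma~\ref{le:error}, applied in the new norm, gives \eqref{eq:oracle} with $b_k$ computed in that norm
and a constant depending also on $\kappa$. For noncompact normal operators, termination is a real
restriction: if $A$ is the bilateral shift and $Y$ a basis vector, all iterates vanish.

{\em Adaptivity and cost.} The rule \eqref{eq:rule2} adapts to unknown smoothness, whereas the choice
of $\lambda$ in Theorem~\ref{thm:random}(ii) uses the regularity parameters. We do not study
data-driven choices of $\lambda$ under random noise. Our constants involve those of Tolsa's theorems
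and are not intended as numerical estimates. Finally, we do not bound the number of iterations, which
can be much larger than for CG on the normal equation when the eigenvalues surround the origin.

\section{Proofs}

We first translate the problem into one about polynomials, and then collect the tools from complex
analysis. The integers $\ell\geq0$ and $k\geq1$ are fixed, and all lemmas include the case $\ell=0$.
The letter $c$ without arguments stands for constants depending only on $\ell$ and $k$, not necessarily
the same at each occurrence. Numbered constants keep their values.

\subsection{Setup and key identities for the filter polynomials}

Let $\mu$ be the image of the measure $|Y|^2d\omega$ under $a$, and let $\norm\cdot_\mu$ be the norm of
$L^2(\mu)$. The measure $\mu$ is carried by the spectrum of $A$ and satisfies $\int|z|^d\,d\mu<\infty$.
It is finite outside each neighborhood of zero, but its total mass may be infinite. The number of
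nonzero points in its support is $n_Y$, and $W(\lambda)^2=\int w(|z|/\lambda)\,d\mu$.

Let $\cV_m$ be the space of polynomials $z^dq(z)$ with $\deg q<m$, so that $\cV_0=\{0\}$. By
\eqref{eq:crit}, $g_m$ minimizes
\[
J(g):=\norm g_\mu^2-2\re\int g\,d\mu
\]
over $\cV_m$. In terms of the residual polynomial $p_m:=1-g_m$, this gives
\begin{equation}\label{eq:orth}
\int h\,\ol{p_m}\,d\mu=0\quad\text{and}\quad J(h)-J(g_m)=\norm{h-g_m}_\mu^2
\qquad\text{for all }h\in\cV_m\,.
\end{equation}

Let $B_\lambda$ be the closed disc of radius $\lambda$ about zero, and $\chi_\lambda$ the indicator
function of its complement. We write $|h|_\lambda:=\max_{B_\lambda}|h|$. For a polynomial $h$ divisible
by $z^d$, Schwarz's lemma states that
\begin{equation}\label{eq:schwarz}
|h(z)|\leq|h|_\lambda\,(|z|/\lambda)^d\qquad\text{for }z\in B_\lambda\,.
\end{equation}
We compare $g_m$ with the cut-off filter $\chi_\lambda$ through the two quantities
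\[
E_m(\lambda):=\norm{\chi_\lambda-g_m}_\mu\,,\qquad
\Delta_m(\lambda):=J(g_m)-J(\chi_\lambda)=J(g_m)+\mu(\C\setminus B_\lambda)\,.
\]
The {\em excess residual} $\Delta_m(\lambda)$ is nonincreasing in $m$ and may be negative. If
$Y\in\cH$, then
\begin{equation}\label{eq:resid}
\Delta_m(\lambda)=\norm{Y-Af_m}^2-\mu(B_\lambda)\,.
\end{equation}

\begin{lemma}\label{le:basic}
Let $\lambda>0$.

i) For every iteration index $m$,
\begin{align}
\Delta_m(\lambda)&=E_m(\lambda)^2-2\re\int_{B_\lambda}g_m\,d\mu\,,\label{eq:id1}\\
2\re\int\chi_\lambda\,\ol{p_m}\,d\mu&=E_m(\lambda)^2+\Delta_m(\lambda)\,.\label{eq:id2}
\end{align}

ii) For $t\geq1$, we have $W(t\lambda)^2\leq t^{2k+2}W(\lambda)^2$ and
$\Delta_m(\lambda)\leq\Delta_m(t\lambda)+t^{2k+2}W(\lambda)^2$.

iii) If $n_Y<\infty$, then $\Delta_{n_Y}(\lambda)\leq0$. If $A$ is compact, then
$\inf_m\Delta_m(\lambda)\leq0$.
\end{lemma}

\begin{proof}
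i) Expanding $\norm{\chi_\lambda-g_m}_\mu^2$ gives \eqref{eq:id1}; this computation is valid for any
polynomial divisible by $z^d$. Next, \eqref{eq:orth} with $h=g_m$ and the decomposition
$p_m=(\chi_\lambda-g_m)+\ind_{B_\lambda}$ give
\[
\int\chi_\lambda\ol{p_m}\,d\mu=\int(\chi_\lambda-g_m)\ol{p_m}\,d\mu
=E_m(\lambda)^2-\int_{B_\lambda}g_m\,d\mu\,.
\]
Taking real parts and using \eqref{eq:id1} yields \eqref{eq:id2}.

ii) The first inequality holds because $x\mapsto x^{2k+2}w(x)$ is nondecreasing. For the second,
$\Delta_m(\lambda)-\Delta_m(t\lambda)=\mu(B_{t\lambda}\setminus B_\lambda)$, and
$w(|z|/\lambda)\geq t^{-2k-2}$ on this annulus.

iii) If $n_Y<\infty$, interpolation provides $g\in\cV_{n_Y}$ equal to one at all nonzero points of the
support of $\mu$. Then $J(g)=-\mu(\C\setminus\{0\})\leq J(\chi_\lambda)$. Now let $A$ be compact and
$n_Y=\infty$. The union of $B_\lambda$ and the finitely many eigenvalues outside it is a compact set
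with connected complement. By Runge's theorem, for each $\eta>0$ there is a polynomial $q$ within
$\eta$ of $0$ on $B_\lambda$ and within $\eta$ of $z^{-d}$ at these eigenvalues. Then $g=z^dq$
satisfies $|g-\chi_\lambda|\leq\eta|z|^d$ $\mu$-almost everywhere. As in \eqref{eq:id1},
\[
J(g)-J(\chi_\lambda)\leq\eta^2\int|z|^{2d}d\mu+2\eta\int|z|^d\,d\mu\,,
\]
and we let $\eta\to0$.
\end{proof}

\subsection{Key tools from complex analysis}

The analytic capacity $\gamma(F)$ of a compact set $F\subset\C$ is the supremum of
$\lim_{z\to\infty}|z\varphi(z)|$ over the holomorphic functions $\varphi$ on $\C\setminus F$ with
$|\varphi|\leq1$ and $\varphi(\infty)=0$. For other sets one takes the supremum over compact subsets.
Finite sets have capacity zero, and a compact connected set $\Gamma$ has
$\gamma(\Gamma)\geq\frac14\mathrm{diam}\,\Gamma$ \citep[Chapter~1]{Tol14}.

We use two deep results of \citet{Tol03}; see also \citet[Theorem~6.1, Corollary~6.3 and
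Proposition~4.16]{Tol14}. There is an absolute constant $C_T$ such that
\begin{equation}\label{eq:semiadd}
\gamma\Big(\bigcup_iF_i\Big)\leq C_T\sum_i\gamma(F_i)
\end{equation}
for any countable family of Borel sets, and such that
\begin{equation}\label{eq:weak}
\gamma\Big(\Big\{\zeta\in\C:\ \sup_{\eta>0}\Big|\int_{|z-\zeta|>\eta}\frac{d\nu(z)}{z-\zeta}\Big|>t\Big\}\Big)
\leq\frac{C_T\norm\nu}{t}
\end{equation}
for any $t>0$ and any compactly supported complex measure $\nu$ of total variation $\norm\nu$. They
enter only through the next lemma.

\begin{lemma}\label{le:tolsa}
There is an absolute constant $C_0$ with the following property. Let $\nu_1,\nu_2$ be complex measures
carried by a finite set $Z$, and let $\Gamma$ be a compact connected set of diameter at least one. Then
some $\zeta\in\Gamma\setminus Z$ satisfies
\[
\Big|\int\frac{d\nu_i(z)}{z-\zeta}\Big|\leq C_0\norm{\nu_i}\qquad\text{for }i=1,2\,.
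\]
\end{lemma}

\begin{proof}
Put $C_0:=9C_T^2$, and let $F_i$ be the open set of points outside $Z$ at which the $i$-th inequality
fails. It is empty if $\nu_i=0$, and otherwise $\gamma(F_i)\leq C_T/C_0$ by \eqref{eq:weak}. By
\eqref{eq:semiadd}, $\gamma(Z\cup F_1\cup F_2)\leq\frac29<\frac14$, so this union cannot contain
$\Gamma$.
\end{proof}

To reduce to finitely supported measures we use the Richter--Tchakaloff theorem \citep{BayTei06}: given
a finite positive measure on a Borel set $R\subset\C$ and finitely many integrable functions, there is
a positive measure carried by finitely many points of $R$ which gives these functions the same
integrals.

The last tool is a rational substitute for the cut-off $\chi_1$, whose poles may be placed anywhere in
prescribed annuli. Put $n:=k+d$ and $L:=4^{n+1}$.

\begin{lemma}\label{le:filter}
Let $\zeta_1,\ldots,\zeta_n$ satisfy $4^j\leq|\zeta_j|\leq2\cdot4^j$. There are numbers $\beta_j$ with
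$|\beta_j|\leq c$ such that
\begin{equation}\label{eq:psi}
\psi(z):=1+\sum_{j=1}^n\frac{\beta_j}{z-\zeta_j}=\sum_{j=1}^n\beta_j\,\frac{(z/\zeta_j)^d}{z-\zeta_j}\,.
\end{equation}
Moreover, $|\psi(z)|\leq c|z|^d$ for $|z|\leq1$, and $|\psi(z)-1|\leq c|z|^{-k-1}$ for $|z|\geq L$.
\end{lemma}

\begin{proof}
Let $Q(z):=\prod_j(1-z/\zeta_j)$, let $T$ be its Taylor polynomial of order $d-1$ at zero, and put
$\psi:=1-T/Q$. This function vanishes to order at least $d$ at zero. Its poles are simple and lie among
the $\zeta_j$, with residues $\beta_j=-T(\zeta_j)/Q'(\zeta_j)$. Both $\psi-1$ and $\psi/z^d$ vanish at
infinity, so each equals the sum of its principal parts. This proves \eqref{eq:psi}.

The coefficients of $T$ are bounded by $c$, and $|1-\zeta_j/\zeta_i|\geq\frac12$ for $i\neq j$. Hence
$|\beta_j|\leq c$, and the bound for $|z|\leq1$ follows from the second expression in \eqref{eq:psi}.
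For $|z|\geq L$ we have $|Q(z)|\geq(|z|/L)^n$ and $|T(z)|\leq c|z|^{d-1}$, which gives the last bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}

The main lemma states that, as long as the excess residual dominates the warped norm, the norm of
$L^2(\mu)$ controls all polynomials of the {\em next} search space on the whole disc $B_\lambda$.

\begin{lemma}[Bounding polynomials near the origin]\label{le:key}
There are constants $C_1\geq C_2\geq1$, depending only on $\ell$ and $k$, with the following property.
Suppose that $\Delta_m(\lambda)>C_1W(\lambda)^2$, and put
$S:=\big(E_m(\lambda)^2+\Delta_m(\lambda)\big)^{1/2}$. Then $m<n_Y$,
\begin{equation}\label{eq:key}
|h|_\lambda\leq C_2\,\frac{\norm h_\mu}{S}\qquad\text{for all }h\in\cV_{m+1}\,,
\end{equation}
and
\begin{equation}\label{eq:jump}
|g_{m+1}-g_m|_\lambda\leq2C_2\,.
\end{equation}
\end{lemma}

\begin{proof}
The inequality $m<n_Y$ follows from Lemma~\ref{le:basic}(iii). Replacing $\mu$ by its image under
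$z\mapsto z/\lambda$, we may assume $\lambda=1$. We write $B,\chi,p,E,W$ for
$B_1,\chi_1,p_m,E_m(1),W(1)$, and put $u:=\chi-g_m$. Thus
\[
p=u+\ind_B\,,\qquad\norm u_\mu=E\,.
\]
We split the plane into the disc $B$, the ring $R:=\{1<|z|\leq L\}$ and the exterior $O:=\{|z|>L\}$.

The restriction of $\mu$ to $R$ enters $E$, $\Delta_m(1)$, $W$, the relations \eqref{eq:orth} and the
norm on $\cV_{m+1}$ only through the integrals of $|z|^{-2k-2}$ and of $z^i\ol z^j$ for
$0\leq i,j\leq m+d$. By the Richter--Tchakaloff theorem, in proving \eqref{eq:key} we may therefore
assume that this restriction is carried by a finite set $Z\subset R$.

{\em Choice of the poles.} Fix a nonzero $h\in\cV_{m+1}$ and let $M:=|h|_1>0$. The open set
$\{|h|>M/2\}$ meets $B$, and by the maximum principle it has no bounded component. It therefore
contains a polygonal path from $B$ to $O$. For each $j=1,\ldots,n$, a piece $\Gamma_j$ of this path lies
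in the annulus $\{4^j\leq|z|\leq2\cdot4^j\}$ and joins its two boundary circles. In particular
$\mathrm{diam}\,\Gamma_j\geq1$.

Consider the measures $d\nu_1:=\ind_R\,\ol p\,d\mu$ and $d\nu_2:=\ind_R\,h\ol p\,d\mu$. On $R$ we have
$p=u$, and $\mu(R)\leq L^{2k+2}W^2$. By the Cauchy--Schwarz inequality, $\norm{\nu_1}\leq cWE$ and
$\norm{\nu_2}\leq\norm h_\mu E$. Lemma~\ref{le:tolsa} provides points $\zeta_j\in\Gamma_j\setminus Z$
with
\begin{equation}\label{eq:poles}
|h(\zeta_j)|>\frac M2\,,\qquad
\Big|\int_R\frac{\ol p\,d\mu}{z-\zeta_j}\Big|\leq cWE\,,\qquad
\Big|\int_R\frac{h\ol p\,d\mu}{z-\zeta_j}\Big|\leq C_0\norm h_\mu E\,.
\end{equation}
Let $\psi$ and $\beta_j$ be given by Lemma~\ref{le:filter} for these points.

{\em An identity.} Write $h=z^dq$ with $\deg q\leq m$. For each $j$, the function
\[
\frac{h(z)-h(\zeta_j)(z/\zeta_j)^d}{z-\zeta_j}=z^d\,\frac{q(z)-q(\zeta_j)}{z-\zeta_j}
\]
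belongs to $\cV_m$, so its integral against $\ol p\,d\mu$ vanishes by \eqref{eq:orth}. We multiply by
$\beta_j/h(\zeta_j)$, sum over $j$, and use the second expression in \eqref{eq:psi} to obtain
\begin{equation}\label{eq:master}
\int\psi\,\ol p\,d\mu=\sum_{j=1}^n\frac{\beta_j}{h(\zeta_j)}\int\frac{h\ol p}{z-\zeta_j}\,d\mu\,.
\end{equation}
All these integrals converge absolutely, because the $\zeta_j$ lie outside the support of $\mu$ and the
integrands are bounded by a multiple of $|z|^d$ near zero.

{\em Left-hand side.} We compare $\psi$ with $\chi$ on each of the three regions. On $B$ and $O$ we use
the bounds of Lemma~\ref{le:filter} and the Cauchy--Schwarz inequality. On $R$ we use the first
expression in \eqref{eq:psi} together with \eqref{eq:poles}. This gives
\begin{align*}
\Big|\int_B\psi\,\ol p\,d\mu\Big|&\leq c\int_B|z|^d(|u|+1)\,d\mu\leq c\,(WE+W^2)\,,\\
\Big|\int_R(\psi-1)\,\ol p\,d\mu\Big|&\leq\sum_j|\beta_j|\,\Big|\int_R\frac{\ol p\,d\mu}{z-\zeta_j}\Big|\leq c\,WE\,,\\
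\Big|\int_O(\psi-1)\,\ol p\,d\mu\Big|&\leq c\int_O|z|^{-k-1}|u|\,d\mu\leq c\,WE\,.
\end{align*}
By \eqref{eq:id2}, the real part of the left-hand side of \eqref{eq:master} is therefore at least
$\frac12S^2-c(WE+W^2)$.

{\em Right-hand side.} On $B\cup O$ we have $|z-\zeta_j|\geq1$, so \eqref{eq:schwarz} gives
\[
\Big|\int_{B\cup O}\frac{h\ol p}{z-\zeta_j}\,d\mu\Big|
\leq\int|h||u|\,d\mu+\int_B|h|\,d\mu\leq\norm h_\mu E+MW^2\,.
\]
With \eqref{eq:poles}, the right-hand side of \eqref{eq:master} has modulus at most
$c(\norm h_\mu E/M+W^2)$.

{\em Conclusion.} For some $c_0\geq1$ depending only on $\ell$ and $k$, we have shown that
\[
\frac12S^2\leq c_0\Big(WE+W^2+\frac{\norm h_\mu E}{M}\Big)\,.
\]
Set $C_1:=64c_0^2$ and $C_2:=4c_0$. The hypothesis gives $E\leq S$ and $W\leq S/(8c_0)$, so
$c_0(WE+W^2)\leq S^2/4$. Hence $S^2/4\leq c_0\norm h_\mu S/M$, which is \eqref{eq:key}.

To prove \eqref{eq:jump}, we return to the measure before discretization and take $h:=g_{m+1}-g_m$.
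Since $p=p_{m+1}+h$, relation \eqref{eq:orth} at step $m+1$ gives $\norm h_\mu^2=\int h\ol p\,d\mu$. By
\eqref{eq:schwarz} and \eqref{eq:key},
\[
\norm h_\mu^2\leq\norm h_\mu E+|h|_1W^2\leq\norm h_\mu\Big(E+\frac{C_2W^2}S\Big)\leq2S\norm h_\mu\,.
\]
Thus $\norm h_\mu\leq2S$, and a second application of \eqref{eq:key} finishes the proof.
\end{proof}

Define the auxiliary index
\[
m(\lambda):=\inf\big\{m\geq0:\ \Delta_m(\lambda)\leq C_1W(\lambda)^2\big\}\,.
\]
It may be infinite, but $m(\lambda)\leq n_Y$ by Lemma~\ref{le:basic}(iii). Lemma~\ref{le:key} applies
to every $m<m(\lambda)$. In the other direction, Lemma~\ref{le:basic}(ii) shows that for $t\geq1$,
\begin{equation}\label{eq:after}
m\geq m(t\lambda)\quad\Longrightarrow\quad\Delta_m(\lambda)\leq2C_1t^{2k+2}\,W(\lambda)^2\,.
\end{equation}
Applying \eqref{eq:key} to $g_m$ itself would not suffice, because $\norm{g_m}_\mu$ can be much larger
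than $S$. We apply it to the increments of $g_m$ between successive dyadic scales.

\begin{lemma}[Bounding the filter polynomial]\label{le:bounded}
There is a constant $C_3\geq1$, depending only on $\ell$ and $k$, such that $|g_m|_\lambda\leq C_3$ for
all $\lambda>0$ and all finite $m\leq m(\lambda)$.
\end{lemma}

\begin{proof}
Put $C_3:=2(2^{k+2}+2)C_2$. If $\lambda\geq\norm A$, then $\Delta_0(\lambda)=0$, so $m(\lambda)=0$ and
the claim holds because $g_0=0$. By induction, it is enough to deduce the claim at scale $\lambda$ from
the claim at scale $2\lambda$.

Let $m\leq m(\lambda)$ and $m':=\min(m,m(2\lambda))$. The induction hypothesis and \eqref{eq:schwarz}
give $|g_{m'}|_\lambda\leq C_3/2$, which settles the case $m'=m$. Otherwise
$m'=m(2\lambda)\leq m-1<m(\lambda)$. Lemma~\ref{le:key} then applies at step $m-1$ and scale $\lambda$,
with $S^2\geq\Delta_{m-1}(\lambda)>C_1W(\lambda)^2$. By \eqref{eq:orth} and \eqref{eq:after},
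\[
\norm{g_{m-1}-g_{m'}}_\mu^2=\Delta_{m'}(\lambda)-\Delta_{m-1}(\lambda)
\leq2^{2k+3}C_1W(\lambda)^2\leq2^{2k+4}S^2\,.
\]
Using \eqref{eq:key} for this difference and \eqref{eq:jump} for the last step, we find
\[
|g_m|_\lambda\leq|g_{m'}|_\lambda+|g_{m-1}-g_{m'}|_\lambda+|g_m-g_{m-1}|_\lambda
\leq\frac{C_3}2+2^{k+2}C_2+2C_2=C_3\,.\qedhere
\]
\end{proof}

{\bf Proof of Theorem~\ref{thm:path}.} Let $\lambda_{m+1}<\lambda\leq\lambda_m$.

{\bf First step:} the excess residual is small. Suppose that $m<m(C_3\lambda)$. Then $m+1\leq n_Y$, and
Lemma~\ref{le:bounded} gives $|g_{m+1}|_{C_3\lambda}\leq C_3$. By \eqref{eq:schwarz} we get
$|g_{m+1}|_\lambda\leq1$, which contradicts $\lambda_{m+1}<\lambda$. Hence $m\geq m(C_3\lambda)$, and
\eqref{eq:after} yields $\Delta_m(\lambda)\leq cW(\lambda)^2$.

{\bf Second step:} the error bound. Since $\lambda\leq\lambda_m$, we have
$|g_m(z)|\leq(|z|/\lambda)^d$ on $B_\lambda$. By \eqref{eq:id1},
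\[
\big\|A(f_m-f^{\rm cut}_\lambda)\big\|^2=E_m(\lambda)^2\leq\Delta_m(\lambda)+2W(\lambda)^2\leq cW(\lambda)^2\,.
\]
On $B_\lambda$ we also have $|z^\ell q_m(z)|\leq\lambda^{-1}(|z|/\lambda)^\ell$. As $\ell\geq1$ implies
$2\ell\geq d$,
\[
\big\|f_m-f^{\rm cut}_\lambda\big\|^2
=\int_{B_\lambda}|z^\ell q_m|^2d\mu+\int_{\C\setminus B_\lambda}\frac{|g_m-1|^2}{|z|^2}\,d\mu
\leq\frac{W(\lambda)^2+E_m(\lambda)^2}{\lambda^2}\,.
\]
This proves the bound for $\theta=1$ and $\theta=0$. The other cases follow from H\"older's inequality
$\||A|^\theta f\|\leq\norm{Af}^\theta\norm f^{1-\theta}$.

{\bf Final step:} termination for compact $A$. If $n_Y<\infty$, then $\wh m_\lambda\leq n_Y$ by
definition. Suppose that $n_Y=\infty$ and $\lambda_m\geq\lambda$ for all $m$. The measure $\mu$ then has
an atom $z_0$ with $0<|z_0|<\lambda$. For $0<\eta<|z_0|$, relations \eqref{eq:id1} and
\eqref{eq:schwarz} give, for all $m$,
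\[
\Delta_m(\eta)\geq\mu(\{z_0\})\Big(1-\frac{|z_0|}\lambda\Big)^2-2\int_{B_\eta}(|z|/\lambda)^d\,d\mu\,.
\]
The right-hand side does not depend on $m$ and is positive for small $\eta$. This contradicts
Lemma~\ref{le:basic}(iii). So $\wh m_\lambda$ is finite, and by minimality
$\lambda_{\wh m_\lambda+1}<\lambda\leq\lambda_{\wh m_\lambda}$.\qed

\subsection{Proof of Theorem~\ref{thm:random}}

The definition of $w$ gives $w(|a|/\lambda)|a|^2\leq\lambda^2\min(1,\lambda/|a|)^{2k}$, and therefore
\begin{equation}\label{eq:signal}
\int w(|a|/\lambda)\,|af^*|^2\,d\omega\leq\lambda^2b_k(\lambda)^2\,.
\end{equation}
Put $x_i:=|a_i|/\lambda$. Because the noise is centered,
\[
\EE\,W(\lambda)^2\leq\lambda^2b_k(\lambda)^2+\sum_iv_i\,w(x_i)\,.
\]
The $i$-th coordinate of $f^{\rm cut}_\lambda-f^*$ is $-f_i^*$ if $x_i\leq1$, and $\xi_i/a_i$ otherwise.
Combining these facts with Theorem~\ref{thm:path}, we obtain
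\begin{equation}\label{eq:risk}
\EE\big\||A|^\theta(f_{\wh m_\lambda}-f^*)\big\|^2
\leq c\,\lambda^{2\theta}\Big(b_k(\lambda)^2+\frac1{\lambda^2}\sum_iv_i\big(w(x_i)+x_i^{2\theta-2}\ind_{\{x_i>1\}}\big)\Big)\,.
\end{equation}

For (i), take $\theta=0$ and $k=2$. Since $d\geq2$, the weight of $v_i$ in \eqref{eq:risk} is at most
$2\min(x_i,1/x_i)^2$. On the other hand,
\[
\EE\big\|f^{\rm Tik}_\lambda-f^*\big\|^2
=\sum_i\frac{|f_i^*|^2+\lambda^{-2}x_i^2v_i}{(1+x_i^2)^2}
\geq\frac14\Big(b_2(\lambda)^2+\frac1{\lambda^2}\sum_iv_i\min(x_i,1/x_i)^2\Big)\,,
\]
and (i) follows.

For (ii), take $k=\lceil r\rceil$. The weight of $v_i$ in \eqref{eq:risk} is at most $2\min(1,x_i)^d$.
The right-hand side of \eqref{eq:risk} is thus bounded by
\[
c\,\lambda^{2\theta}\big(\rho^2\lambda^{2r}+\sigma^2D^2\lambda^{-2-s}\big)\,.
\]
The stated value of $\lambda$ makes the two terms equal, which gives (ii).\qed

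\subsection{Proof of Theorem~\ref{thm:bounded}}

The factor $\tau$ may be close to one, while Lemma~\ref{le:key} requires the large factor $C_1$. The
warped norm closes this gap: noise of bounded energy cannot have a large warped norm at many scales. We
prove the error bound for any vector of the Krylov space with a small residual.

\begin{lemma}[Bounding the error, bounded noise]\label{le:error}
Assume {\bf (A)} and {\bf (Bounded)}, and let $\tau>1$ and $\tau'>0$. Let $m$ be an iteration index such
that either $m=0$ or $\norm{Y-Af_{m-1}}>\tau\delta$. Then every $f\in\cK_m$ with
$\norm{Y-Af}\leq\tau'\delta$ satisfies
\[
\norm{f-f^*}\leq c(\ell,k,\tau,\tau')\inf_{\lambda>0}\Big(b_k(\lambda)+\frac\delta\lambda\Big)\,.
\]
\end{lemma}

\begin{proof}
If $f^*=0$, then $\norm Y\leq\delta$, which forces $m=0$ and $f=0$. Assume $f^*\neq0$. Fix
$\eps=\eps(\ell,k,\tau)\in(0,1]$ so small that
\[
(1+\eps)^2\leq\frac{\tau^2+1}2\qquad\text{and}\qquad4C_1\eps^2\leq\frac{\tau^2-1}2\,.
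\]
The function $\lambda b_k(\lambda)$ increases continuously from $0$ to $\infty$, so there is
$\Lambda>0$ with $\Lambda b_k(\Lambda)=\eps\delta$. Considering $\lambda\geq\Lambda$ and
$\lambda<\Lambda$ separately, we see that the infimum in the statement is at least $\eps\delta/\Lambda$.
It suffices to bound the error by a multiple of $\delta/\Lambda$.

{\bf First step:} choice of a scale. Summing two geometric series gives
$\sum_{j\in\mathbb Z}w(2^jx)\leq4$ for every $x\geq0$. Put $N:=\lceil4/\eps^2\rceil$. At least one of
the scales $\lambda=2^{-j}\Lambda$ with $0\leq j<N$ therefore satisfies
\[
\int w(|a|/\lambda)\,|\xi|^2\,d\omega\leq\eps^2\delta^2\,.
\]
Fix such a $\lambda$. Since $\lambda b_k(\lambda)\leq\eps\delta$, the triangle inequality and
\eqref{eq:signal} give $W(\lambda)\leq2\eps\delta$. Similarly,
\[
\mu(B_\lambda)^{1/2}=\big\|\ind_{\{|a|\leq\lambda\}}Y\big\|\leq\lambda b_k(\lambda)+\delta\leq(1+\eps)\delta\,.
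\]

{\bf Second step:} the polynomial of $f$ is bounded on $B_\lambda$. Write $f=A^\ell q(A)Y$ with
$g:=z^dq\in\cV_m$. If $m=0$, then $g=0$. If $m\geq1$, then \eqref{eq:resid} and the first step give
\[
\Delta_{m-1}(\lambda)>\frac{\tau^2-1}2\,\delta^2\geq C_1W(\lambda)^2\,.
\]
Hence $m\leq m(\lambda)$, and $|g_m|_\lambda\leq C_3$ by Lemma~\ref{le:bounded}. By \eqref{eq:orth},
\[
\norm{g-g_m}_\mu^2=\norm{Y-Af}^2-\norm{Y-Af_m}^2\leq(\tau'\delta)^2\,.
\]
Applying \eqref{eq:key} at step $m-1$ to $g-g_m$, we conclude that in both cases
\[
|g|_\lambda\leq G:=C_3+C_2\,\tau'\sqrt{2/(\tau^2-1)}\,.
\]

{\bf Final step.} On the set $\{|a|\leq\lambda\}$ we write $f-f^*=a^\ell q(a)\,\xi+(g(a)-1)f^*$, and
$|a^\ell q(a)|\leq G/\lambda$ by \eqref{eq:schwarz}. On its complement we use
$|f-f^*|\leq|a(f-f^*)|/\lambda$ and $\norm{A(f-f^*)}\leq(\tau'+1)\delta$. Together,
\[
\norm{f-f^*}\leq\frac{G\delta}\lambda+(G+1)\,b_k(\lambda)+\frac{(\tau'+1)\delta}\lambda
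\leq(2G+\tau'+2)\,2^N\,\frac\delta\Lambda\,.\qedhere
\]
\end{proof}

{\bf Proof of Theorem~\ref{thm:bounded}.} We first check termination. If $A$ is compact or
$n_Y<\infty$, then \eqref{eq:resid} and Lemma~\ref{le:basic}(iii) give, for every $\lambda>0$,
\[
\inf_m\norm{Y-Af_m}\leq\mu(B_\lambda)^{1/2}\leq\delta+\lambda\norm{f^*}\,.
\]
If $A$ is self-adjoint and $n_Y=\infty$, consider the polynomials
$1-\big(1-(z/\norm A)^{2d}\big)^j$. They are divisible by $z^d$, and as $j\to\infty$ they converge
boundedly to one at all nonzero points of the spectrum. Hence
$\inf_m\norm{Y-Af_m}^2\leq\mu(\{0\})\leq\delta^2$. In all these cases $\wh m$ is finite, because
$\tau>1$.

Whenever $\wh m$ is finite, Lemma~\ref{le:error} with $m=\wh m$, $f=f_{\wh m}$ and $\tau'=\tau$ gives
\eqref{eq:oracle}. If $f^*\perp\ker A$, the choice $\lambda=\sqrt\delta$ shows that the infimum tends
to zero. Under {\bf SC($r,\rho$)}, the choices $k=\lceil r\rceil$ and $\lambda=(\delta/\rho)^{1/(r+1)}$
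give the stated rate.\qed

\end{document}
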